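\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz,float}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\baselineskip = 15pt

\title{A Short Proof of the Undecidability of Translational Tiling\\ of the $4$-dimensional Space with $4$ Polyhypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Zhang proved that no algorithm decides whether four given polyhypercubes tile the $4$-dimensional space by translations. We give a short proof that assumes only Berger's theorem on Wang tiles. A Wang tile is chosen by the position of a single cell in a row of dominoes, and a mismatch between two Wang tiles becomes an overlap. This yields three explicit disconnected tiles in the plane. The two remaining dimensions serve only to connect them, by the folded bridge of Greenfeld and Kolountzakis. The proof shows that three polyhypercubes already suffice.
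\end{abstract}

\section{Introduction}

A \textit{tile} is a finite nonempty subset of $\Z^n$, and its points are called \textit{cells}. Two cells are \textit{adjacent} if their distance is $1$, that is, if the corresponding unit cubes share a face. Connectedness and components refer to this adjacency. A \textit{polyhypercube} is a connected tile in $\Z^4$. A set of tiles \textit{tiles} a region if the region is a disjoint union of translates of these tiles. When counting tiles, we do not distinguish a tile from its translates.

\begin{Problem}\label{pro_main}
Fix $n$ and $k$. Does some algorithm determine, from a set of $k$ tiles in $\Z^n$, whether they tile $\Z^n$?
\end{Problem}

The negative answers all go back to Wang's domino problem \cite{wang}. A \textit{Wang tile} is a unit square with colored edges. The problem asks whether translates of a given finite set of Wang tiles can fill the square grid so that neighbors agree in color along their common edge. The following is the only result that we use without proof.

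\begin{Theorem}[Berger \cite{berger}]\label{thm_berger}
No algorithm solves Wang's domino problem.
\end{Theorem}

Ollinger \cite{ollinger} deduced undecidability for $11$ polyominoes in the plane. The subject of this paper is the following theorem of Yang and Zhang.

\begin{Theorem}[Four Polyhypercubes, \cite{yz4}]\label{thm_main}
No algorithm decides whether a given set of $4$ polyhypercubes tiles the $4$-dimensional space by translations.
\end{Theorem}

The original proof assembles five polycubes from many kinds of interlocking blocks, and then redesigns the blocks in dimension $4$. Stronger results have since been obtained, and each gives another proof. Yang and Zhang reached three connected tiles in dimension $4$ \cite{yz3} and then in dimension $3$ \cite{yz33}. The MIT--ULB CompGeom Group \cite{tromino} obtained three tiles in the plane and three connected tiles in dimension $3$, by way of planar satisfiability problems on periodic graphs and tromino tilings. Kim \cite{kim} obtained two connected tiles in dimension $3$. He uses an auxiliary cyclic triomino problem, gadgets that test three tiles at a time, and a partition of a cube into mutually adjacent pieces. Finally, Demaine and Langerman \cite{dl} obtained a single connected tile in dimension $3$, with a long proof verified in Lean.

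Our contribution is a direct proof of Theorem \ref{thm_main}, with no auxiliary undecidable problem and no wire or logic gadgets. Every tile is given by a short formula. We first treat the plane, where we allow disconnected tiles. Call a tile in $\Z^2$ \textit{thick} if each of its components contains two horizontally adjacent cells and two vertically adjacent cells.

\begin{Theorem}[Three Planar Tiles]\label{thm_plane}
No algorithm decides whether a given set of $3$ thick tiles in $\Z^2$ tiles $\Z^2$ by translations.
\end{Theorem}

Apart from the minor condition of thickness, this statement is due to \cite{tromino}; what is new is the reduction. Several of its ingredients have precedents. Choosing a Wang tile by sliding one piece against another is Ollinger's idea \cite{ollinger}, and the names selector and filler come from \cite{yz4}. The closest construction is Kim's \cite{kim}, where outlying parts of a tile test the shifts of its neighbors and a two-piece filler closes the gaps. Golomb rulers, of which our powers of $4$ are an example, appear in \cite{yz33}. Periodic regions are tiled in the work of Greenfeld and Tao \cite{gt}, and the complement of such a region is made into a tile in \cite{tromino}. Our passage from the plane to dimension $4$ is the folded bridge of Greenfeld and Kolountzakis \cite{gk}, applied to several tiles at once and with adjacency through faces.

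Section \ref{sec_2d} contains the proof of Theorem \ref{thm_plane}. Section \ref{sec_4d} lifts the planar tiles and proves Theorem \ref{thm_main}. Section \ref{sec_end} closes with an open case.

\section{Undecidability of Tiling the Plane}\label{sec_2d}

We first simulate the Wang tiles with two tiles inside a periodic region. We then add a third tile that builds the complement of this region.

\subsection{Encoding the Wang Tiles}

Let $e_1=(1,0)$ and $e_2=(0,1)$, and number the given Wang tiles $1,\dots,m$. For $e\in\{e_1,e_2\}$, call the triple $(i,j,e)$ \textit{forbidden} if tile $j$ may not be placed at offset $e$ from tile $i$. A \textit{solution} is a map $\tau:\Z^2\to\{1,\dots,m\}$ for which no triple $(\tau(s),\tau(s+e),e)$ is forbidden.

We may assume that every triple $(i,i,e)$ is forbidden. To arrange this, take a black copy and a white copy of each Wang tile, and also forbid neighbors of the same shade. Any tiling can be shaded like a chessboard, so the existence of a solution is unaffected.

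Put $N=4^{m+1}$. There are at most $2m^2\le N-2$ forbidden triples, so we can label them by distinct integers $r\in\{2,\dots,N-1\}$. To the triple $(i,j,e)$ with label $r$ we attach the nonzero vector
\[
d_r=Ne+(4^j-4^i,\,0).
\]
To any map $\tau:\Z^2\to\{1,\dots,m\}$ we attach the pairwise distinct points
\[
z(s)=Ns+(4^{\tau(s)},\,0),\qquad s\in\Z^2 .
\]

\begin{Lemma}\label{lem_diff}
The map $\tau$ is a solution if and only if no difference $z(s')-z(s)$ is one of the vectors $d_r$.
\end{Lemma}

\begin{proof}
If $(\tau(s),\tau(s+e),e)$ is forbidden and has label $r$, then $z(s+e)-z(s)=d_r$.

Now let $\tau$ be a solution, and suppose that $z(s')-z(s)=d_r$, where $r$ labels $(i,j,e)$. Then
\[
N(s'-s-e)=\bigl(4^{\tau(s)}+4^j-4^{\tau(s')}-4^i,\;0\bigr).
\]
The right side has length less than $N$, so both sides vanish. Thus $s'=s+e$ and, comparing digits in base $4$, the multisets $\{\tau(s),j\}$ and $\{\tau(s'),i\}$ are equal. Neighbors in a solution are different, so $\tau(s)\ne\tau(s')$. Hence $\tau(s)=i$ and $\tau(s+e)=j$, which is forbidden.
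\end{proof}

\subsection{Tiling a Periodic Region}

Let $H$ be the subset of the square $\{0,\dots,N-1\}^2$ consisting of
\begin{itemize}
\item the cells $(x,0)$ with $0\le x\le N-2$, which form the \textit{track};
\item the cells $(4^i,1)$ and $(4^i+1,1)$ with $1\le i\le m$;
\item all cells in the rows $2,\dots,N-1$.
\end{itemize}
Our region is $E=H+N\Z^2$. The \textit{filler} is the horizontal domino $D=\{(0,0),(1,0)\}$, and the \textit{selector} is
\[
S=\{(0,0)\}\;\cup\;\bigl(D+(0,1)\bigr)\;\cup\;\bigcup_r\Bigl(\bigl(D+(0,r)\bigr)\cup\bigl(D+(0,r)+d_r\bigr)\Bigr),
\]
where $r$ runs over the labels (see Figure \ref{fig_region}). We call $(0,0)$ the \textit{head} of $S$.

A domino $D+(x,y)$ is \textit{even} if $x$ is even. Two even dominoes are either equal or disjoint. The dominoes listed in $S$ are even. They are also distinct, since $d_r\ne0$ and the two with label $r$ lie in rows congruent to $r$ modulo $N$. So $S$ is the disjoint union of its head and these dominoes.

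\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.45]
\fill[gray!45] (0,1) rectangle (4,2);
\fill[gray!45] (6,1) rectangle (16,2);
\fill[gray!45] (18,1) rectangle (22,2);
\fill[orange!55] (16,0) rectangle (17,1);
\fill[orange!55] (16,1) rectangle (18,4);
\draw[gray] (0,0) grid (22,4);
\foreach \y in {0,1,2,3} {\node at (-0.7,\y+0.5) {\small $\y$};}
\foreach \x in {0,4,16} {\node at (\x+0.5,-0.7) {\small $\x$};}
\end{tikzpicture}
\end{center}
\caption{The lower left corner of $H$; gray cells are not in $H$. The orange cells are part of a selector that chooses Wang tile $2$. Its dominoes shifted by the vectors $d_r$ are not drawn.}\label{fig_region}
\end{figure}

\begin{Lemma}\label{lem_region}
The tiles $S$ and $D$ tile $E$ if and only if a solution exists.
\end{Lemma}

\begin{proof}
Take a tiling of $E$, and cut each selector into its head and its dominoes. For $s\in\Z^2$, consider the track translated by $Ns$. It has an odd number of cells, and the cells just to its left and right are not in $E$. So dominoes alone cannot cover it, and it contains a head. Choose one, say at $Ns+(x,0)$. The same selector contains $Ns+(x,1)$ and $Ns+(x+1,1)$. Both cells lie in $E$, which forces $x=4^i$ with $1\le i\le m$. Set $\tau(s)=i$.

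The tiling now contains $S+z(s)$ for every $s$. If $z(s')-z(s)=d_r$, then the two different selectors $S+z(s)$ and $S+z(s')$ both contain $z(s')+(0,r)$. This is impossible, so $\tau$ is a solution by Lemma \ref{lem_diff}.

Conversely, given a solution $\tau$, place the selectors $S+z(s)$ for all $s$. Each track receives one head, which leaves two intervals of even lengths $4^{\tau(s)}$ and $N-2-4^{\tau(s)}$. Cover these with fillers. Outside the tracks, $E$ is a disjoint union of even dominoes, and every domino of a placed selector is one of them. Suppose that two different selectors $S+z(s)$ and $S+z(s')$ share a domino. Its row is congruent modulo $N$ either to $1$ or to a label $r$. In the first case $z(s')=z(s)$, and in the second $z(s')-z(s)\in\{0,\pm d_r\}$. Both cases are excluded, by Lemma \ref{lem_diff} and because the points $z(s)$ are distinct. So the selectors are disjoint, and fillers cover the even dominoes that remain.
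\end{proof}

\subsection{Building Blocks}

Divide the plane into the \textit{blocks} $5a+\{0,\dots,4\}^2$, $a\in\Z^2$. Let
\[
U_0=\{(1,1),(2,1),(3,1),(1,2),(3,2)\},
\]
and let $U_1,U_2,U_3$ be its rotations about $(2,2)$ by one, two and three quarter turns (Figure \ref{fig_U}). None of these four pentominoes is a translate of another. Each avoids the boundary cells of its block, and removing it leaves the block connected.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.36]
\foreach \k in {0,1,2,3} {
\begin{scope}[shift={(7*\k,0)}]
\begin{scope}[rotate around={90*\k:(2.5,2.5)}]
\fill[orange!55] (1,1)--(4,1)--(4,3)--(3,3)--(3,2)--(2,2)--(2,3)--(1,3)--cycle;
\end{scope}
\draw[gray] (0,0) grid (5,5);
\node at (2.5,-0.9) {$U_{\k}$};
\end{scope}
}
\end{tikzpicture}
\end{center}
\caption{The four pentominoes inside a block.}\label{fig_U}
\end{figure}

Translates of $U_0$ cannot tile the plane. Indeed, every cell of $U_0$ has a neighbor in $U_0$ to its left, to its right or below it. All three of these neighbors of the notch $(2,2)$ belong to $U_0$, so a translate that covers the notch overlaps $U_0$.

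For $A\subseteq\Z^2$, put $A^*=5A+U_0$. The components of $A^*$ are the pentominoes $5a+U_0$ with $a\in A$.

\subsection{The Set of $3$ Tiles}

Two of our tiles are $S^*$ and $D^*$. To define the third, let
\[
v_1=e_1,\qquad v_2=e_2,\qquad v_3=-e_1-e_2,\qquad K_i=5(i,1)+U_i\quad(i=1,2,3).
\]
Since $(i,1)\notin H$, the three \textit{sockets} $K_i$ lie in blocks that do not meet $H^*$. The \textit{frame} is
\[
F=\Bigl(\{0,\dots,5N-1\}^2\setminus(H^*\cup K_1\cup K_2\cup K_3)\Bigr)\;\cup\;\bigcup_{i=1}^3\,(K_i-5Nv_i).
\]
We call the first part the \textit{body}, and $K_i-5Nv_i$ the $i$th \textit{key}. The body is connected, because each block of the square stays connected and keeps all its boundary cells. The keys lie in the interiors of three different blocks outside the square. So the components of $F$ are the body and the three keys.

Each key is a socket moved by a vector of $5N\Z^2$. Therefore
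\begin{equation}\label{eq_frame}
\text{the frames } F+5Ns\ \ (s\in\Z^2)\ \text{ partition }\ \Z^2\setminus E^*.
\end{equation}

\subsection{Proof of Theorem \ref{thm_plane}}

\begin{proof}[Proof of Theorem \ref{thm_plane}]
The tiles $F$, $S^*$, $D^*$ are thick and are computable from the Wang tiles. They are three different tiles, since only $F$ has a component with more than five cells, and $|S^*|>|D^*|$. By Theorem \ref{thm_berger} and Lemma \ref{lem_region}, it suffices to show that they tile $\Z^2$ if and only if $S$ and $D$ tile $E$.

Applying $A\mapsto A^*$ to a tiling of $E$ gives a tiling of $E^*$ by $S^*$ and $D^*$, and \eqref{eq_frame} completes it to a tiling of the plane. Conversely, consider any tiling of $\Z^2$ by $F$, $S^*$ and $D^*$.
\begin{itemize}
\item \textit{A frame occurs.} Otherwise translates of $U_0$ would tile the plane.

\item \textit{If $F+w$ occurs, then so does $F+w+5Nv_i$ for $i=1,2,3$.} The socket $K_i+w$ is enclosed by the body of $F+w$. So any component of another tile that meets the socket lies inside it. Every component has at least five cells, so the socket is exactly one component. By its shape, this component is the $i$th key of a frame, and that frame must be $F+w+5Nv_i$.

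\item \textit{The tiling induces a tiling of $E$.} Every vector of $\Z^2$ is a nonnegative integer combination of $v_1,v_2,v_3$. So, after a translation, all the frames in \eqref{eq_frame} occur, and the remaining tiles partition $E^*$. The components of $E^*$ are too small to contain a body, so each remaining tile is $A^*+u$ with $A\in\{S,D\}$. Each of its components $5a+u+U_0$ coincides with a component $5p+U_0$ of $E^*$. Hence $u\in5\Z^2$, and the tile equals $(A+u/5)^*$. Since these tiles partition $E^*$, the sets $A+u/5$ partition $E$.\qedhere
\end{itemize}
\end{proof}

\section{Undecidability of Tiling the $4$-dimensional Space}\label{sec_4d}

\subsection{Lifting the Tiles and Tilings}

We now connect the tiles by the folded bridge of \cite{gk}. Let $\mathcal P$ be a finite set of thick tiles in $\Z^2$. Choose a walk $\gamma_0,\dots,\gamma_{L-1}$ in $\Z^2$, with consecutive points adjacent, that visits $c'-c$ whenever $c$ and $c'$ are cells of the same tile of $\mathcal P$. For example, run back and forth through the rows of a large square. The \textit{lift} of $P\in\mathcal P$ is
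\[
\widehat P=\bigcup_{t=0}^{L-1}\Bigl(P\times\{(t,0)\}\;\cup\;(P+\gamma_t)\times\{(t,1)\}\Bigr)\subset\Z^2\times\Z^2 .
\]

\begin{Lemma}\label{lem_lift}
Each lift is connected. The lifts tile $\Z^4$ if and only if $\mathcal P$ tiles $\Z^2$.
\end{Lemma}

\begin{proof}
Each component $C$ of $P$ contributes to $\widehat P$ a \textit{prism} $\bigcup_t C\times\{(t,0)\}$ and a \textit{tube} $\bigcup_t(C+\gamma_t)\times\{(t,1)\}$. The prism is connected. So is the tube, because $C+\gamma_t$ and $C+\gamma_{t+1}$ share a cell by thickness. Given components $C$ and $C'$, possibly equal, pick $c\in C$, $c'\in C'$ and $t$ with $\gamma_t=c'-c$. The cell $(c',t,1)$ of the tube of $C$ is adjacent to the cell $(c',t,0)$ of the prism of $C'$. Thus every tube touches every prism, and $\widehat P$ is connected.

Given a tiling of $\Z^2$, replace each tile $P+u$ by $\widehat P+(u,0,0)$. The plane $\Z^2\times\{(t,0)\}$ then carries the given tiling, and the plane $\Z^2\times\{(t,1)\}$ carries the same tiling shifted by $\gamma_t$. We have tiled the slab $\Z^2\times\{0,\dots,L-1\}\times\{0,1\}$, and translates of this slab partition $\Z^4$.

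Conversely, a translate of $\widehat P$ meets the plane $\Z^2\times\{(0,0)\}$ in a translate of $P$ or not at all. So a tiling of $\Z^4$ by the lifts restricts to a tiling of this plane by $\mathcal P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Given three thick tiles $P_1,P_2,P_3$ in $\Z^2$, compute their lifts. By Lemma \ref{lem_lift}, these are polyhypercubes, and they tile $\Z^4$ if and only if $P_1,P_2,P_3$ tile $\Z^2$. They are different tiles because their planar sections are different. To have exactly four, add
\[
\widehat P_3\cup\bigl(\widehat P_3+(0,0,L,0)\bigr).
\]
This tile is connected, since the prisms of its two halves meet end to end. It differs from the other three, being twice as long in the third coordinate. It is a disjoint union of two translates of $\widehat P_3$, so adding it does not change whether a tiling exists. An algorithm for four polyhypercubes would therefore contradict Theorem \ref{thm_plane}.
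\end{proof}

\noindent\textbf{Remark.} The theorem also holds if the cells are replaced by solid unit hypercubes and all translations of $\mathbb R^4$ are allowed. A tiling of $\Z^4$ gives such a tiling of $\mathbb R^4$. Conversely, a tiling of $\mathbb R^4$ has countably many tiles, so some coset of $\Z^4$ misses the boundaries of all their unit hypercubes. Each solid tile meets this coset in a translate of its set of cells, which gives a tiling of $\Z^4$.

\section{Conclusion}\label{sec_end}

Theorem \ref{thm_main} follows from Berger's theorem through three planar tiles and one lift. The fourth polyhypercube is only padding. Omitting it, or adding longer chains of copies of $\widehat P_3$, proves undecidability for every fixed number $k\ge3$ of polyhypercubes. Our argument does not reach the cases $k\le2$, which are covered by \cite{kim,dl}.

In the plane, Problem \ref{pro_main} is decidable for one tile \cite{bhattacharya} and undecidable for three, while the case of two tiles is listed as open in \cite{dl}. Can a single planar tile do the work of both the frame and the selector?

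\end{document}
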